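\documentclass[reqno]{amsart}

\title{Orthogonal arrays of strength two with $4s^n$ runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\ba}{\mathbf{a}}
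\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\OA}{OA}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\keywords{Orthogonal arrays, Bose--Bush bound, Unimodular lattices, Theta series}
\subjclass[2020]{05B15, 11H55, 11F27, 62K15}

\begin{abstract}
In 1954, Seiden constructed an orthogonal array of strength $2$ with $36$ runs and $13$ three-level factors, and left open whether the Bose--Bush bound of $16$ factors can be reached.
We prove that $13$ is the maximum.
More generally, let $s \notin \{2,4,8\}$ be a prime power and let $n \geq 2$.
We show that the maximum number of $s$-level factors in an orthogonal array of strength $2$ with $4s^n$ runs is $4(s^n-1)/(s-1)-3$.
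Since the three excluded cases are known, this determines the maximum for every prime power $s$.
We represent the runs of an array with one more factor by roots of a Lorentzian lattice, and rule out this lattice, for odd $s$, by means of theta series.
No computer is used.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{orthogonal array} $\OA(N,k,s,2)$ is an $N \times k$ array over $s$ symbols such that, in any two columns, every ordered pair of symbols occurs in exactly $\lambda = N/s^2$ rows.
The rows, columns and symbols are also called \emph{runs}, \emph{factors} and \emph{levels}.
We write $f(N,s)$ for the largest $k$ for which an $\OA(N,k,s,2)$ exists.
Finding $f(N,s)$ is a basic problem in the design of experiments, and we refer to~\cite{HSS} for its history.
Plackett and Burman~\cite{PB} and Rao~\cite{Rao} showed that $f(N,s) \leq (N-1)/(s-1)$.
In 1952, Bose and Bush~\cite{BB} proved that if $\lambda - 1 \equiv b \pmod{s-1}$ with $1 \leq b \leq s-2$, then
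\begin{equation}\label{eq:BB}
	f(N,s) \leq \left\lfloor \frac{N-1}{s-1} \right\rfloor - \left\lfloor \frac{\sqrt{1+4s(s-1-b)}-(2s-2b-1)}{2} \right\rfloor - 1.
\end{equation}

For a prime power $s \geq 3$ and an integer $n \geq 2$, there are classical families of orthogonal arrays with $s^n$, $2s^n$ and $4s^n$ runs.
The first family attains Rao's bound.
The second, due to Bose and Bush~\cite{BB} and Addelman and Kempthorne~\cite{AK}, attains~\eqref{eq:BB}.
The third has $4(s^n-1)/(s-1)-3$ factors, and for odd $s$ it comes from the generalized Hadamard matrices of Dawson~\cite{Dawson} (see~\cite[Chapter~6]{HSS}).
This family does not attain~\eqref{eq:BB}.
Its smallest member is the $\OA(36,13,3,2)$ constructed in 1954 by Seiden~\cite{Seiden}, who pointed out the gap between $13$ and the bound $16$.

To our knowledge, $f(4s^n,s)$ has so far been determined only for $s \in \{2,4,8\}$.
For $s \in \{2,4\}$, Rao's bound is attained because $4s^n$ is a power of $s$.
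For $s=8$, the partial spreads of El-Zanati~et~al.~\cite{EJSSS} give arrays with $4(8^n-1)/7-2$ factors, and these attain~\eqref{eq:BB}.
When $s \geq 16$ is a power of $2$, Kurz~\cite{Kurz} proved that the third family is optimal among the arrays which come from partial spreads.
His theorem on partial spreads was generalized by N\u{a}stase and Sissokho~\cite{NS}.

In this paper, we determine $f(4s^n,s)$ for all the remaining prime powers $s$.
An array with one factor more than the third family would satisfy $N = k(s-1)+2s+2$.
The first main result, Theorem~\ref{thm:odd}, excludes this equation when $s$ is odd and $k \equiv 2 \pmod 4$.
The second main result, Theorem~\ref{thm:large}, excludes it when $s \geq 16$.
Neither requires $s$ to be a prime power, and together they improve~\eqref{eq:BB} as follows.

\begin{corollary}\label{cor:bound}
	Let $s \geq 3$ and $\lambda \geq 1$ be integers.
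	Assume that $s$ is odd and $\lambda \equiv 4 \pmod{4(s-1)}$, or that $s \geq 16$ and $\lambda \equiv 4 \pmod{s-1}$.
	Then
	\[
		f(\lambda s^2,s) \leq \frac{\lambda s^2-4}{s-1}-3.
	\]
\end{corollary}

The third family attains this bound, and so we obtain exact values.
Some of them are listed in Table~\ref{table:f}.

\begin{corollary}\label{cor:exact}
	For a prime power $s \notin \{2,4,8\}$ and an integer $n \geq 2$,
	\[
		f(4s^n,s) = \frac{4(s^n-1)}{s-1}-3.
	\]
	In particular, $f(36,3)=13$.
\end{corollary}

\begin{table}[hbtp]
	\centering
	\caption{The classical bounds and the values of $f(N,s)$ for some $N=4s^n$}\label{table:f}
	\begin{tabular}{|c|cccccccccc|}
		\hline
		$s$ & 3 & 3 & 3 & 5 & 5 & 7 & 9 & 11 & 13 & 16 \\
		$N$ & 36 & 108 & 324 & 100 & 500 & 196 & 324 & 484 & 676 & 1024 \\
		\hline \hline
		Rao & 17 & 53 & 161 & 24 & 124 & 32 & 40 & 48 & 56 & 68 \\
		Bose--Bush & 16 & 52 & 160 & 23 & 123 & 30 & 38 & 46 & 54 & 66 \\
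		\hline
		$f(N,s)$ & 13 & 49 & 157 & 21 & 121 & 29 & 37 & 45 & 53 & 65 \\
		\hline
	\end{tabular}
\end{table}

The proofs combine several known techniques.
We project the runs onto the orthogonal complement of the factors, as Connor~\cite{Connor} did for block designs.
We then adjoin one vector so that the projected runs become roots of an integral lattice.
A similar device for equiangular lines is the switching root of Cao~et~al.~\cite{CKMY}, although our vector has negative norm.
Integrality yields an inequality of hypermetric type (cf.~\cite{DL}), which extends the counting behind~\eqref{eq:BB} from single runs to all lattice vectors.
This inequality is enough for $s \geq 16$.
For odd $s$, a calculation in the manner of Bruck and Ryser~\cite{BR} places the roots in a unimodular lattice.
We reach a contradiction by applying the shadow method of Conway and Sloane~\cite{CS90} and Elkies~\cite{Elkies} to theta series with half-integral characteristics.

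Sections~\ref{sec:notations} and~\ref{sec:lattices} contain the facts on orthogonal arrays and lattices that we need.
Section~\ref{sec:roots} attaches roots to an array, and Section~\ref{sec:theta} gives two relations between coefficients of theta series.
We prove Theorem~\ref{thm:odd} in Section~\ref{sec:m1}.
Theorem~\ref{thm:large} and the two corollaries are proved in Section~\ref{sec:m2}.

\section{Notations}\label{sec:notations}

We use $I$, $J$ and $\bj$ for the identity matrix, the all-one matrix and the all-one vector, and $\be_1,\be_2,\ldots$ for the standard basis vectors.
In an $\OA(N,k,s,2)$ with $k \geq 2$, every symbol occurs $N/s$ times in each column.
For $k=1$, we take this property as the definition.
Deleting columns from an orthogonal array gives an orthogonal array.

\begin{definition}
	The \emph{deficiency} of an $\OA(N,k,s,2)$ is $N-1-k(s-1)$.
\end{definition}

Thus, the arrays that we wish to exclude have deficiency $2s+1$.
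For completeness, we recall the construction of the arrays with $4s^n$ runs and deficiency $3s$.

\begin{definition}
	Let $s$ be a prime power.
	A \emph{generalized Hadamard matrix} over $\F_s$ is a square matrix over $\F_s$ such that the difference of any two distinct columns contains all the elements of $\F_s$ equally often.
\end{definition}

\begin{lemma}[{cf.~\cite[Chapter~6]{HSS}}]\label{lem:construction}
	For a prime power $s$ and an integer $n \geq 1$, there exists an $\OA(4s^n,k,s,2)$ with $k = 4(s^n-1)/(s-1)-3$.
\end{lemma}
\begin{proof}
	There is a generalized Hadamard matrix of order $4s$ over $\F_s$.
	For odd $s$, see~\cite{Dawson} and~\cite[Chapter~6]{HSS}.
	For even $s$, apply an additive surjection $\F_{4s} \to \F_s$ to the multiplication table of $\F_{4s}$.
	Taking Kronecker sums with the multiplication table of $\F_s$, we obtain such a matrix $D$ of order $4s^n$ for every $n \geq 1$.

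	We use induction on $n$.
	For $n=1$, we take a single column.
	Given an $\OA(4s^n,k,s,2)$, say $A$, we form the rows
	\[
		(D_{i,1}+g,\ldots,D_{i,4s^n}+g,\ A_{i,1},\ldots,A_{i,k})
		\qquad (1 \leq i \leq 4s^n,\ g \in \F_s).
	\]
	They constitute an $\OA(4s^{n+1},4s^n+k,s,2)$.
\end{proof}

\section{Unimodular lattices}\label{sec:lattices}

General references for this section are~\cite{SPLAG} and~\cite{MH}.
A \emph{quadratic space} is a finite-dimensional vector space over $\Q$ with a non-degenerate symmetric bilinear form $(\cdot\,,\cdot)$.
We call $\bz^2 := (\bz,\bz)$ the \emph{norm} of $\bz$, and a vector of norm $2$ a \emph{root}.
We write $[V]$ for the class of a quadratic space $V$ in the Witt group of $\Q$, and $[a]$ for the class of a line spanned by a vector of norm $a$.
By the four-square theorem and the multiplicativity of the quaternion norm,
\begin{equation}\label{eq:four}
	4[a] = 4[1] \qquad \text{for every positive integer } a.
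\end{equation}

\begin{definition}
	A \emph{lattice on} a quadratic space $V$ is a finitely generated subgroup $\sL$ which spans $V$.
	Its \emph{dual} is $\sL^* := \{ \bz \in V : (\bz,\sL) \subset \Z \}$.
	The lattice $\sL$ is \emph{integral} if $\sL \subset \sL^*$, and \emph{unimodular} if $\sL = \sL^*$.
	The \emph{shadow} of a unimodular lattice $\sL$ is
	\[
		\Sh(\sL) := \{ \bz \in V : 2(\bz,\bu) - \bu^2 \in 2\Z \text{ for all } \bu \in \sL \}.
	\]
\end{definition}

The shadow is a coset of $\sL$ in $\frac{1}{2}\sL$.
For instance, $\Sh(\Z^s) = (\frac12+\Z)^s$.
If $\sL$ has signature $(d_+,d_-)$, then van der Blij's lemma~\cite[Chapter~II, \S5]{MH} states that
\begin{equation}\label{eq:Blij}
	\bz^2 \in \frac{d_+-d_-}{4} + 2\Z \qquad \text{for every } \bz \in \Sh(\sL).
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{lem:over}
	If there is a unimodular lattice on $V$, then every integral lattice on $V$ is contained in a unimodular lattice on $V$.
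\end{lemma}
\begin{proof}
	Let $\sL_0$ be a unimodular lattice and $\sK$ an integral lattice on $V$.
	Set $\sL := \sK + (\sL_0 \cap \sK^*)$.
	Since $\sK \subset \sK^*$, we have $\sL^* = \sK^* \cap (\sL_0 + \sK) = (\sK^* \cap \sL_0) + \sK = \sL$.
\end{proof}

\begin{lemma}\label{lem:null}
	Let $\sM$ be a unimodular lattice of signature $(d+1,1)$.
	Let $\bff, \bg \in \sM$ satisfy $\bff^2=0$ and $(\bff,\bg)=1$.
	Then $\sU := (\sM \cap \bff^\perp)/\Z\bff$ is a positive definite unimodular lattice of rank $d$, and $\Sh(\sU) = (\Sh(\sM) \cap \bff^\perp)/\Z\bff$.
\end{lemma}
\begin{proof}
	The Gram matrix of $\bff$ and $\bg$ has determinant $-1$.
	Hence $\sM = (\Z\bff+\Z\bg) \perp \sU'$ for a positive definite unimodular lattice $\sU'$ of rank $d$, and $\sM \cap \bff^\perp = \Z\bff \oplus \sU'$.
	This proves the first claim.

	If $\bw \in \Sh(\sM)$, then $(\bw,\bff) \in \Z$, and so $\bw - (\bw,\bff)\bg \in \Sh(\sM) \cap \bff^\perp$.
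	Thus $\Sh(\sM) \cap \bff^\perp$ is non-empty, and it is a coset of $\sM \cap \bff^\perp$.
	Its image is a coset of $\sU$ contained in $\Sh(\sU)$, and hence equals $\Sh(\sU)$.
\end{proof}

\section{Orthogonal arrays and Lorentzian lattices}\label{sec:roots}

Throughout this section, we fix an $\OA(N,k,s,2)$ of deficiency $2s+1$, that is,
\begin{equation}\label{eq:N}
	N = k(s-1)+2s+2.
\end{equation}
Since $s$ divides $N$, we have $k \equiv 2 \pmod{s}$.

\subsection{Construction of the roots}

Set $\ell := N/s$, and equip $\Q^N$ with the form $(\bx,\by) := \ell\,\bx^\top \by$.
For a column $c$, let $W_c$ be the space of vectors $\bx \in \Q^N$ such that $(\bx,\bj)=0$ and $x_i$ depends only on the symbol in row $i$ and column $c$.
Then $\dim W_c = s-1$.
By the definition of an orthogonal array, the spaces $W_1,\ldots,W_k$ are pairwise orthogonal.
Hence
\begin{equation}\label{eq:decomp}
	\Q^N = \Q\bj \perp W_1 \perp \cdots \perp W_k \perp E
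\end{equation}
for a subspace $E$ of dimension $2s+1$.

\begin{definition}
	Let $V := E \perp \Q\bh$, where $\bh$ is a new vector with $\bh^2=-s$.
	For $i=1,\ldots,N$, let $\by_i$ be the orthogonal projection of $\be_i$ onto $E$, and set
	\[
		\br_i := \by_i - \frac{1}{s}\bh.
	\]
	The \emph{height} of $\bz \in V$ is $(\bz,\bh)$.
	We say that $\bz$ is \emph{admissible} if $(\bz,\br_i) \in \Z$ for all $i$.
\end{definition}

Note that $V$ has signature $(2s+1,1)$, and that $\bh^\perp = E$ is positive definite.

\begin{lemma}\label{lem:roots}
	The vectors $\br_1,\ldots,\br_N$ are admissible roots of height $1$.
	Together with $\bh$, they generate an integral lattice on $V$.
\end{lemma}
\begin{proof}
	Let $C_c$ be the $(0,1)$-matrix whose $(i,j)$-entry is $1$ exactly when rows $i$ and $j$ agree in column $c$.
	The orthogonal projection onto $W_c$ has matrix $C_c/\ell - J/N$.
	Hence the Gram matrix of $\by_1,\ldots,\by_N$ is
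	\[
		\ell \left( I - \frac{J}{N} - \sum_{c=1}^k \left( \frac{C_c}{\ell} - \frac{J}{N} \right) \right)
		= \ell I - \sum_{c=1}^k C_c + \frac{k-1}{s} J.
	\]
	Since $(\br_i,\br_j) = (\by_i,\by_j) - 1/s$ and $k \equiv 2 \pmod s$, every $(\br_i,\br_j)$ is an integer.
	By~\eqref{eq:N}, we have $\br_i^2 = (N - ks + k-2)/s = 2$.
	Finally, $(\br_i,\bh)=1$, and the vectors $\by_i$ span $E$.
\end{proof}

\subsection{An inequality for admissible vectors}

The following lemma bounds the norm of an admissible vector from below in terms of its height.

\begin{lemma}\label{lem:ineq}
	Let $\bz$ be an admissible vector of height $t$, and set $a_i := (\bz,\br_i)$.
	\begin{enumerate}
		\item\label{ineq:1} We have
		\[
			\frac{s}{N} \sum_{i=1}^N a_i(a_i+1) = \bz^2 - t + \frac{2t^2}{s}.
		\]
		\item\label{ineq:2} We have $\bz^2 \geq |t| - 2t^2/s$.
		\item\label{ineq:3} If $t>0$, then $a_i \leq -1$ for some $i$.
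		For such an $i$, the vector $\bz+\br_i$ is admissible, has height $t+1$, and has norm at most $\bz^2$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Write $\bz = \bx - (t/s)\bh$ with $\bx \in E$.
	Then $\bx^2 = \bz^2 + t^2/s$.
	Since $(\bx,\by_i) = (\bx,\be_i) = \ell x_i$, we have $a_i = \ell x_i - t/s$.
	From $\sum_i x_i = 0$ and $\ell \sum_i x_i^2 = \bx^2$, we obtain
	\begin{equation}\label{eq:moments}
		\frac{s}{N}\sum_{i=1}^N a_i = -t
		\qquad \text{and} \qquad
		\frac{s}{N}\sum_{i=1}^N a_i^2 = \bx^2 + \frac{t^2}{s} = \bz^2 + \frac{2t^2}{s}.
	\end{equation}
	Adding the two equations gives~\ref{ineq:1}.
	Since $a(a+1) \geq 0$ for every integer $a$, we obtain~\ref{ineq:2} by applying~\ref{ineq:1} to $\bz$ and $-\bz$.

	If $t>0$, then one of the integers $a_i$ is negative by~\eqref{eq:moments}.
	Now~\ref{ineq:3} follows from Lemma~\ref{lem:roots} and $(\bz+\br_i)^2 = \bz^2 + 2a_i+2$.
\end{proof}

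\subsection{A unimodular lattice containing the roots}

The congruence $k \equiv 2 \pmod 4$ is used only in the next lemma.

\begin{lemma}\label{lem:unimodular}
	Assume that $s$ is odd and $k \equiv 2 \pmod 4$.
	Then there is a unimodular lattice $\sL$ on $V$ containing $\bh, \br_1,\ldots,\br_N$.
	Every vector in $\sL \cup \Sh(\sL)$ is admissible.
\end{lemma}
\begin{proof}
	The vector $\bj \in \Q^N$ has norm $\ell^2 s$, and so $[\Q\bj]=[s]$.
	The space $\Q\bj \perp W_c$ has an orthogonal basis consisting of the indicator vectors of the $s$ symbols in column $c$, and each of these has norm $\ell^2$.
	Hence $[W_c] = s[1]-[s]$.
	By~\eqref{eq:decomp},
	\[
		[V] = [E]-[s] = N[\ell] + (k-2)[s] - ks[1].
	\]
	The assumptions and~\eqref{eq:N} show that both $k-2$ and $N$ are divisible by $4$.
	Thus~\eqref{eq:four} gives
	\[
		[V] = (N+k-2-ks)[1] = 2s[1].
	\]
	Quadratic spaces with the same Witt class and the same dimension are isometric.
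	Therefore, $V$ has an orthogonal basis with norms $1,\ldots,1,-1$, and this basis generates a unimodular lattice.
	The existence of $\sL$ now follows from Lemmas~\ref{lem:over} and~\ref{lem:roots}.
	The last claim holds because each $\br_i$ lies in $\sL$ and has even norm.
\end{proof}

\section{Theta series}\label{sec:theta}

Let $\HH$ be the upper half plane and $\ii := \sqrt{-1}$.
For $\tau \in \HH$ and a real number $\alpha$, we write $q^\alpha := e^{\pi \ii \alpha \tau}$.
The Jacobi theta functions
\[
	\theta_2 := \sum_{n \in \Z} q^{(n+1/2)^2} = 2q^{1/4} + \cdots, \qquad
	\theta_3 := \sum_{n \in \Z} q^{n^2}, \qquad
	\theta_4 := \sum_{n \in \Z} (-1)^n q^{n^2}
\]
have no zeros in $\HH$, and satisfy
\begin{equation}\label{eq:Jacobi}
	\begin{aligned}
		(\theta_2,\theta_3,\theta_4)(\tau+1) &= (e^{\pi \ii/4}\theta_2,\theta_4,\theta_3)(\tau), \\
		(\theta_2,\theta_3,\theta_4)(-1/\tau) &= (\tau/\ii)^{1/2}\,(\theta_4,\theta_3,\theta_2)(\tau)
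	\end{aligned}
\end{equation}
(see~\cite[Chapter~4]{SPLAG}).
In what follows, ``bounded'' and $O(1)$ refer to the limit $\operatorname{Im} \tau \to \infty$.

\begin{lemma}\label{lem:const}
	Let $\varepsilon \in \{1,-1\}$, and let $H$ be a holomorphic function on $\HH$ with $H(\tau+2)=H(\tau)$ and $H(-1/\tau)=\varepsilon H(\tau)$.
	If $H(\tau)$ and $H(1-1/\tau)$ are bounded, then $H$ is constant.
	This constant is $0$ if $\varepsilon=-1$.
\end{lemma}
\begin{proof}
	The maps $\tau \mapsto \tau+2$ and $\tau \mapsto -1/\tau$ generate the theta group, whose two cusps are represented by $\infty$ and $1$.
	The function $H^2$ is invariant under this group and bounded at both cusps.
	Hence it defines a holomorphic function on a compact Riemann surface, and is constant.
	So $H$ is constant, and $H = \varepsilon H$.
\end{proof}

\begin{definition}
	Let $\sU$ be a positive definite unimodular lattice, and let $\bv \in \sU$ have even norm.
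	Define
	\[
		F_{\bv} := \sum_{\bu \in \sU} (-1)^{(\bu,\bv)} q^{(\bu+\bv/2)^2}
		\qquad \text{and} \qquad
		G_{\bv} := \sum_{\bw \in \Sh(\sU)} (-1)^{(\bw,\bv)} q^{\bw^2}.
	\]
	Here, $(\bw,\bv)$ is an integer because $\bv^2$ is even.
\end{definition}

\begin{lemma}\label{lem:transform}
	Let $\sU$ be a positive definite unimodular lattice of rank $d$, and let $\bv \in \sU$ have even norm $2m$.
	Then the function
	\[
		H := \frac{F_{\bv}}{\theta_3^{d-4m}(\theta_2\theta_4)^{2m}}
	\]
	is holomorphic on $\HH$, and satisfies
	\[
		H(\tau+2) = H(\tau), \qquad
		H(-1/\tau) = (-1)^m H(\tau), \qquad
		H(1-1/\tau) = \frac{G_{\bv}}{\theta_2^{d-4m}(\theta_3\theta_4)^{2m}}(\tau).
	\]
\end{lemma}
\begin{proof}
	For $\ba,\bb \in \frac12\sU$, the Poisson summation formula gives
	\begin{equation}\label{eq:Poisson}
		\sum_{\bu \in \sU} e^{-\pi \ii (\bu+\ba)^2/\tau + 2\pi \ii (\bu,\bb)}
		= (\tau/\ii)^{d/2} \sum_{\bu \in \sU} e^{\pi \ii \tau (\bu+\bb)^2 - 2\pi \ii (\bu+\bb,\ba)}.
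	\end{equation}
	Taking $\ba=\bb=\bv/2$, we obtain
	\[
		F_{\bv}(-1/\tau) = (-1)^m (\tau/\ii)^{d/2} F_{\bv}(\tau).
	\]
	Since $(\bu+\bv/2)^2 = \bu^2 + (\bu,\bv) + m/2$, we have $F_{\bv}(\tau+2) = (-1)^m F_{\bv}(\tau)$ and
	\[
		F_{\bv}(\tau+1) = \ii^m \sum_{\bu \in \sU} (-1)^{\bu^2} q^{(\bu+\bv/2)^2}.
	\]
	If $\bb \in \Sh(\sU)$, then $(-1)^{\bu^2} = e^{2\pi \ii (\bu,\bb)}$.
	Hence~\eqref{eq:Poisson} with this $\bb$ and $\ba=\bv/2$ gives
	\[
		F_{\bv}(1-1/\tau) = \ii^m (\tau/\ii)^{d/2} G_{\bv}(\tau).
	\]
	By~\eqref{eq:Jacobi}, the denominator $R := \theta_3^{d-4m}(\theta_2\theta_4)^{2m}$ satisfies
	\begin{gather*}
		R(\tau+2) = (-1)^m R(\tau), \qquad R(-1/\tau) = (\tau/\ii)^{d/2} R(\tau), \\
		R(1-1/\tau) = \ii^m (\tau/\ii)^{d/2} \left(\theta_2^{d-4m}(\theta_3\theta_4)^{2m}\right)(\tau).
	\end{gather*}
	Since $R$ has no zeros in $\HH$, the lemma follows by division.
\end{proof}

If both series begin with sufficiently high powers of $q$, then their first coefficients determine each other.

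\begin{lemma}\label{lem:coeff}
	Let $\sU$, $d$, $\bv$ and $m$ be as in Lemma~\ref{lem:transform}.
	Assume that, for an integer $\nu$ and real numbers $\alpha$ and $\beta$, possibly zero,
	\[
		F_{\bv} = \alpha q^{m/2} + (\text{higher powers of } q)
		\quad \text{and} \quad
		G_{\bv} = \beta q^{\nu/4} + (\text{higher powers of } q).
	\]
	\begin{enumerate}
		\item\label{coeff:1} If $d-4m=\nu$ and $\alpha \neq 0$, then $m$ is even and $\beta = 2^{\nu-2m}\alpha$.
		\item\label{coeff:2} If $d-4m=\nu+4$ and $m$ is odd, then $\beta = 2^{\nu-2m+1}\alpha$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $H$ be as in Lemma~\ref{lem:transform}.
	In both cases, $H(\tau) \to 2^{-2m}\alpha$ as $\operatorname{Im}\tau \to \infty$.

	In case~\ref{coeff:1}, we also have $H(1-1/\tau) \to 2^{-\nu}\beta$.
	By Lemma~\ref{lem:const}, $H$ is constant, and so $2^{-2m}\alpha = 2^{-\nu}\beta$.
	Since this constant is nonzero, $m$ is even.

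	In case~\ref{coeff:2}, all the exponents of $G_{\bv}$ lie in $\nu/4+\Z$ by~\eqref{eq:Blij}.
	Hence
	\[
		H(1-1/\tau) = 2^{-\nu-4}\beta q^{-1} + O(1).
	\]
	Set $K := (\theta_4^4-\theta_2^4)/\theta_3^4$.
	By~\eqref{eq:Jacobi}, we have $K(\tau+2)=K(\tau)$, $K(-1/\tau)=-K(\tau)$ and
	\[
		K(1-1/\tau) = \frac{\theta_3^4+\theta_4^4}{\theta_2^4}(\tau) = \frac{1}{8}q^{-1} + O(1).
	\]
	Moreover, $K(\tau) \to 1$ as $\operatorname{Im}\tau \to \infty$.
	Thus Lemma~\ref{lem:const} with $\varepsilon=-1$ shows that $H - 2^{-\nu-1}\beta K = 0$.
	Letting $\operatorname{Im}\tau \to \infty$, we obtain $2^{-2m}\alpha = 2^{-\nu-1}\beta$.
\end{proof}

\section{Proof of the first main result}\label{sec:m1}

We first pass from the Lorentzian lattice of Lemma~\ref{lem:unimodular} to a positive definite lattice, and determine the first terms of its theta series.

\begin{lemma}\label{lem:U}
	Let $s \geq 3$ be odd and $k \equiv 2 \pmod 4$.
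	Assume that there exists an $\OA(N,k,s,2)$ of deficiency $2s+1$.
	Then there exist a positive definite unimodular lattice $\sU$ of rank $3s$, and vectors $\bv_m \in \sU$ of norm $2m$ for $1 \leq m \leq (s-1)/2$, with the following properties.
	\begin{enumerate}
		\item\label{U:1} Every $\bu \in \sU$ satisfies $(\bu+\bv_m/2)^2 \geq m/2$.
		Equality holds for exactly $\binom{2m}{m}$ vectors $\bu$, and $(\bu,\bv_m)$ is even for each of them.
		\item\label{U:2} Every $\bw \in \Sh(\sU)$ satisfies $\bw^2 \geq (s+2)/4$.
		If equality holds and $s \geq 5$, then $(\bw,\bv_m)=0$ for all $m$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\sL$ be as in Lemma~\ref{lem:unimodular}.
	Set $\sM := \sL \perp \Z^s$, where $\Z^s$ carries the standard form.
	We write vectors as $\bz \oplus \bx$ with $\bz \in V$ and $\bx \in \Q^s$.
	Then $\Sh(\sM) = \Sh(\sL) \oplus (\frac12+\Z)^s$.
	The vector $\bff := \bh \oplus \bj$ has norm $0$, and has inner product $1$ with $0 \oplus \be_1$.
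	Let $\sU$ be the lattice given by Lemma~\ref{lem:null}.
	Its rank is $(2s+2)+s-2=3s$.
	We set
	\[
		\bv_m := (\be_1+\cdots+\be_m) - (\be_{m+1}+\cdots+\be_{2m}) \in \Z^s,
	\]
	and identify $\bv_m$ with the class of $0 \oplus \bv_m$ in $\sU$.

	Adding $\bff$ to $\bz \oplus \bx$ lowers the height of $\bz$ by $s$.
	Hence every element of $\sU$ (respectively, $\Sh(\sU)$) has a unique representative $\bz \oplus \bx$ in $\sM \cap \bff^\perp$ (respectively, $\Sh(\sM) \cap \bff^\perp$) such that the height $t$ of $\bz$ satisfies
	\[
		-\frac{s}{2} < t \leq \frac{s}{2}.
	\]
	We use these representatives below.
	Orthogonality to $\bff$ means that $x_1+\cdots+x_s=-t$.
	Since $\bz$ is admissible, Lemma~\ref{lem:ineq}~\ref{ineq:2} gives
	\begin{equation}\label{eq:phi}
		\bz^2 \geq \varphi(|t|) \geq 0, \qquad \text{where } \varphi(t) := t - \frac{2t^2}{s}.
	\end{equation}

	First, we prove~\ref{U:1}.
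	Let $\bz \oplus \bx$ represent $\bu \in \sU$.
	Then $t$ is an integer, and so $|t| < s/2$.
	If $t \neq 0$, then $\bz^2 \geq \varphi(|t|) > 0$.
	If $t=0$ and $\bz \neq 0$, then $\bz^2>0$ because $\bh^\perp$ is positive definite.
	The first $2m$ coordinates of $\bx+\bv_m/2$ lie in $\frac12+\Z$, and hence
	\[
		(\bu+\bv_m/2)^2 = \bz^2 + (\bx+\bv_m/2)^2 \geq \frac{m}{2}.
	\]
	Equality holds if and only if $\bz=0$ and
	\[
		x_1,\ldots,x_m \in \{0,-1\}, \qquad x_{m+1},\ldots,x_{2m} \in \{0,1\}, \qquad x_{2m+1}=\cdots=x_s=0.
	\]
	In this case the coordinates of $\bx$ sum to $0$, so that $1$ and $-1$ occur the same number of times, say $l$.
	Then $(\bu,\bv_m) = -2l$.
	The number of such vectors is $\sum_{l=0}^m \binom{m}{l}^2 = \binom{2m}{m}$.

	Next, we prove~\ref{U:2}.
	Let $\bz \oplus \bx$ represent $\bw \in \Sh(\sU)$.
	Since $\bx \in (\frac12+\Z)^s$ and $s$ is odd, we have $\bx^2 \geq s/4$ and $t \in \frac12+\Z$.
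	By~\eqref{eq:Blij}, $\bz^2 \in s/2+2\Z$, and so~\eqref{eq:phi} gives $\bz^2 \geq 1/2$.
	Therefore $\bw^2 \geq (s+2)/4$.

	Assume that equality holds and $s \geq 5$.
	Then $\bz^2=1/2$ and $\bx \in \{\pm\frac12\}^s$.
	The function $\varphi$ is concave, and
	\[
		\varphi\left(\frac32\right) = \frac32-\frac{9}{2s} \geq \frac35,
		\qquad
		\varphi\left(\frac{s}{2}-1\right) = 1-\frac{2}{s} \geq \frac35.
	\]
	Hence, by Lemma~\ref{lem:ineq}~\ref{ineq:2}, no admissible vector of norm at most $1/2$ has height in the interval $[3/2,\,s/2-1]$.
	Applying this to $\pm\bz$, we see that $|t| = 1/2$ or $t=s/2$.
	If $|t|=1/2$, then Lemma~\ref{lem:ineq}~\ref{ineq:3}, applied to $\bz$ or $-\bz$, produces an admissible vector of height $3/2$ and norm at most $1/2$, which is impossible.
	Thus $t=s/2$.
	It follows that $\bx=-\bj/2$, and so $(\bw,\bv_m) = (\bx,\bv_m) = 0$.
\end{proof}

\begin{example}
	For $s=3$, the lattice $\sU$ can be excluded without theta series.
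	It has rank $9$, and so it is isometric to $\Z^9$ or $\sE_8 \perp \Z$ (see~\cite[Chapter~16]{SPLAG}).
	For every root $\bv$ of $\Z^9$, the coset $\bv/2+\Z^9$ contains four vectors of norm $1/2$, whereas Lemma~\ref{lem:U}~\ref{U:1} requires exactly two.
	The shadow of $\sE_8 \perp \Z$ contains a vector of norm $1/4$, contrary to Lemma~\ref{lem:U}~\ref{U:2}.
	In particular, there is no $\OA(36,14,3,2)$.
\end{example}

We now state and prove the first main result.

\begin{theorem}\label{thm:odd}
	Let $s \geq 3$ be an odd integer, and let $k \equiv 2 \pmod 4$.
	Then there is no $\OA(N,k,s,2)$ with $N = k(s-1)+2s+2$.
\end{theorem}
\begin{proof}
	Assume that such an array exists, and let $\sU$ and $\bv_m$ be as in Lemma~\ref{lem:U}.
	Set $p := (s-1)/2$, $d := 3s$ and $\nu := s+2$.
	By Lemma~\ref{lem:U}, for $1 \leq m \leq p$ there is an integer $\beta_m$ such that
	\[
		F_{\bv_m} = \binom{2m}{m} q^{m/2} + (\text{higher powers of } q)
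		\quad \text{and} \quad
		G_{\bv_m} = \beta_m q^{\nu/4} + (\text{higher powers of } q).
	\]
	We have $d-4p=\nu$ and $\nu-2p=3$.
	By Lemma~\ref{lem:coeff}~\ref{coeff:1}, $p$ is even and
	\[
		\beta_p = 8\binom{2p}{p}.
	\]
	In particular, $p \geq 2$ and $s \geq 5$.
	Now $p-1$ is odd and $d-4(p-1)=\nu+4$.
	By Lemma~\ref{lem:coeff}~\ref{coeff:2},
	\[
		\beta_{p-1} = 64\binom{2p-2}{p-1}.
	\]
	On the other hand, since $s \geq 5$, Lemma~\ref{lem:U}~\ref{U:2} shows that every $\beta_m$ equals the number of vectors of norm $\nu/4$ in $\Sh(\sU)$.
	Hence $\beta_p=\beta_{p-1}$, that is,
	\[
		8 = \binom{2p}{p} \Big/ \binom{2p-2}{p-1} = 4-\frac{2}{p}.
	\]
	This is a contradiction.
\end{proof}

\section{Proof of the second main result}\label{sec:m2}

For $s \geq 16$, the inequality of Lemma~\ref{lem:ineq} suffices, and no assumption on parity is needed.

\begin{theorem}\label{thm:large}
	Let $s \geq 16$ be an integer.
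	Then there is no $\OA(N,k,s,2)$ with $N = k(s-1)+2s+2$.
\end{theorem}
\begin{proof}
	Assume that such an array exists, and use the notation of Section~\ref{sec:roots}.
	Starting from $\bz_1 := \br_1$, we apply Lemma~\ref{lem:ineq}~\ref{ineq:3} three times.
	This gives admissible vectors $\bz_2$, $\bz_3$ and $\bz_4$ of heights $2$, $3$ and $4$ such that
	\[
		2 = \bz_1^2 \geq \bz_2^2 \geq \bz_3^2 \geq \bz_4^2,
	\]
	and $\bz_4 = \bz_3+\br_j$ for some $j$.
	Set $a_i := (\bz_4,\br_i)$.
	By Lemma~\ref{lem:ineq}~\ref{ineq:1},
	\[
		0 \leq \frac{s}{N}\sum_{i=1}^N a_i(a_i+1) = \bz_4^2 - 4 + \frac{32}{s} \leq \bz_4^2-2 \leq 0.
	\]
	Hence $\bz_4^2=2$, and $a_i \in \{0,-1\}$ for all $i$.
	Then $\bz_3^2=2$ as well.
	However, $\bz_3^2 = (\bz_4-\br_j)^2 = 4-2a_j \geq 4$, which is a contradiction.
\end{proof}

\begin{remark}
	The congruence in Theorem~\ref{thm:odd} cannot be dropped.
	Indeed, deleting two columns from the $\OA(18,7,3,2)$ of~\cite{BB} gives an array with $s=3$ and deficiency $7$.
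	The $\OA(256,34,8,2)$ arising from~\cite{EJSSS} has deficiency $17$ and $k \equiv 2 \pmod 4$.
	Hence neither theorem extends to $s=8$.
\end{remark}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
	Write $\lambda = 4+u(s-1)$, where $u$ is a non-negative integer.
	Set $N := \lambda s^2$ and
	\[
		k := \frac{N-4}{s-1}-2 = 4s+2+us^2.
	\]
	Then $N = k(s-1)+2s+2$.
	If $s$ is odd and $\lambda \equiv 4 \pmod{4(s-1)}$, then $u$ is divisible by $4$, and so $k \equiv 2 \pmod 4$.
	Hence Theorem~\ref{thm:odd} or Theorem~\ref{thm:large} applies, and there is no $\OA(N,k,s,2)$.
	Since columns may be deleted, we conclude that $f(N,s) \leq k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
	A prime power $s \notin \{2,4,8\}$ is odd or at least $16$.
	Moreover, $\lambda = 4s^{n-2}$ satisfies $\lambda \equiv 4 \pmod{4(s-1)}$.
	Hence Corollary~\ref{cor:bound} gives $f(4s^n,s) \leq 4(s^n-1)/(s-1)-3$, and Lemma~\ref{lem:construction} shows that equality holds.
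\end{proof}

\end{document}
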